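\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Subgroup numbers modulo prime powers]{Subgroup numbers of virtually
free groups modulo prime powers: the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

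\begin{abstract}
Krattenthaler and M\"uller showed that the free subgroup numbers of a
finitely generated virtually free group $\Gamma$, reduced modulo a prime
power, are either ultimately periodic or governed by binomial coefficients.
We determine what can happen when all subgroups are counted. Modulo
$p^\alpha$, the number $s_n(\Gamma)$ of subgroups of index $n$ is
$p$-automatic, and $s_{pn}(\Gamma)\equiv s_n(\Gamma)$ once $n$ is divisible by a
sufficiently high power of $p$. Our main result is the converse. Every
sequence with these two properties agrees modulo $p^\alpha$ with the subgroup
numbers of an amalgam of two finite groups, at all indices whose
prime-to-$p$ part exceeds a bound depending only on the modulus. Some
restriction of this kind is necessary. The behaviour at finitely many primes
can be prescribed independently.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

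For a finitely generated group $\Gamma$, let $s_n(\Gamma)$ be the number of its
subgroups of index~$n$. Modular subgroup arithmetic asks how these numbers
behave modulo a given integer. The subject began with Stothers' discovery
\cite{Sto} that $s_n(\PSL_2(\Z))$ is odd precisely when $n+3$ or $n+6$ is a
power of~$2$, and virtually free groups have remained at its centre. If only
{\it free} subgroups are counted, the picture is known. By \cite{KMPeriod},
the free subgroup numbers of a finitely generated virtually free group are
ultimately periodic modulo $p^\alpha$ unless two invariants of the group
satisfy $\mu_p=0$ and $\mu\ge2$. In the remaining case, Krattenthaler and
M\"uller \cite{KM} express their generating function modulo $p^\alpha$ in terms
of $z$ and the series $\Phi$ defined by
\begin{equation}\label{eq:Phi}
\Phi(z)=z\left(\Phi^{p-1}(z)-1\right)^{\mu/(p-1)}.
\end{equation}
Thus only a short list of non-periodic patterns occurs.

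In this paper we ask for the corresponding list when {\it all\/} subgroups are
counted. Call a sequence of integers $(a_n)_{n\ge1}$ {\it admissible modulo
$p^\alpha$} if
\begin{enumerate}
\item[(A1)] its reduction modulo $p^\alpha$ is $p$-automatic, and
\item[(A2)] there is $\beta\ge0$ such that $a_{pn}\equiv a_n\pmod{p^\alpha}$
whenever $p^\beta\mid n$.
\end{enumerate}
Call it {\it admissible modulo $m$} if it is admissible modulo every
prime power $p^\alpha\,\|\,m$. Write $n_{p'}$ for the largest divisor of $n$
which is prime to $p$. Our main result (Theorem~\ref{thm:main} in
Section~\ref{sec:main}) provides, for each $m\ge2$, a constant $L=L(m)$ with
the following property: {\it for every sequence $(a_n)$ which is admissible
modulo $m$, there is an amalgam $\Gamma=A*_CB$ of finite groups such that}
\begin{equation}\label{eq:intro}
s_n(\Gamma)\equiv a_n\pmod{p^\alpha}\qquad
\text{\it whenever $p^\alpha\,\|\,m$ and $n_{p'}\ge L$.}
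\end{equation}
Conversely, the subgroup numbers of every finitely generated virtually free
group are admissible modulo every $m$ (Theorems~\ref{thm:gauss} and
\ref{thm:aut} in Section~\ref{sec:nec}). This is the easier direction. Together,
the two statements classify the congruence patterns of virtually free groups;
see Corollary~\ref{cor:class}. The indices left out in \eqref{eq:intro} lie
in finitely many geometric progressions, along each of which an admissible
sequence is ultimately constant. These finitely many constants are subject to
further restrictions (Remark~\ref{rem:exc}), which we do not determine. Apart
from them, (A1) and (A2) are the only general laws for large~$n$.

It follows that the rigidity of free subgroup numbers has no counterpart here.
The Thue--Morse sequence is, in the sense of \eqref{eq:intro}, the parity
pattern of a virtually free group. Subgroup numbers can be ultimately periodic
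modulo $p^\alpha$ without being so modulo $p^{\alpha+1}$. Every finite extension
of $\F_p(z)$ inside $\F_p((z))$ is generated by the subgroup generating function
of some virtually free group. These consequences are worked out in
Examples~\ref{ex:1}--\ref{ex:3}.

Earlier published results on $s_n(\Gamma)$ concern particular families.
M\"uller \cite{MuHecke} determined the parity for Hecke groups, Krattenthaler
and M\"uller \cite{KMLift} for their lifts, and Cameron and M\"uller \cite{CM}
found the behaviour modulo $p$ for graphs of finite $p$-groups. Higher powers of
$2$ were reached for the modular group and some of its relatives in
\cite{MS,KKM}. Ultimate periodicity modulo $p$ was proved for certain free
products in \cite{GN} and \cite[Thm.~27]{KMDwork}. We are not aware of previous
work on prescribing the residues of $s_n(\Gamma)$. Pyber \cite{Py} used products of
alternating groups to prescribe its rate of growth, in groups which are far
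from virtually free.

The proof of \eqref{eq:intro} has two parts. A transitive action of $A*_CB$ is
glued from $A$-orbits and $B$-orbits along $C$-orbits. In
Section~\ref{sec:aux} we construct finite groups which have a prescribed list of
transitive actions, while each of their other transitive actions has at least two
regular $C$-orbits. These unwanted pieces then contribute a multiple of $|C|$ to
$s_n(\Gamma)$. Modulo $|C|$, counting subgroups therefore reduces to counting
trees and unicyclic graphs built from the prescribed pieces
(Theorem~\ref{thm:kit}). In the rest of Section~\ref{sec:GF} we show that such
graphs suffice to produce the admissible sequences.

The groups obtained in this way are very large. As a complement, we prove in
Proposition~\ref{prop:free} that non-periodic behaviour is also common among
the classical examples. In particular, the subgroup numbers of the modular
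group are not ultimately periodic modulo any integer $m\ge2$.

\section{Some preliminaries on subgroup numbers and automatic sequences}
\label{sec:back}

We write $\theta=z\frac{d}{dz}$, and $v_p$ for the $p$-adic valuation.
Congruences between power series are meant coefficientwise. A sequence
$(a_n)_{n\ge1}$ is identified with the series $\sum_{n\ge1}a_nz^n$.

Let $\Gamma$ be finitely generated. If $\Omega$ is a finite transitive
$\Gamma$-set, then $\Aut\Omega$ acts freely on $\Omega$, and exactly
$|\Omega|/|\Aut\Omega|$ subgroups $K$ satisfy $\Gamma/K\cong\Omega$. This gives
the well-known relation
\begin{equation}\label{eq:SH}
S_\Gamma(z):=\sum_{n\ge1}s_n(\Gamma)z^n=\theta\log H_\Gamma(z),
\end{equation}
where
\[
H_\Gamma(z):=\sum_{n\ge0}|\Hom(\Gamma,\operatorname{Sym}(n))|\frac{z^n}{n!}
=\sum_\Omega\frac{z^{|\Omega|}}{|\Aut\Omega|},
\]
the last sum running over the isomorphism classes of all finite $\Gamma$-sets.

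For graphs of groups we follow \cite{Serre}. A finitely generated group
$\Gamma$ is virtually free if, and only if, it is the fundamental group of a
finite graph of finite groups $(\Gamma(-),X)$. In that case, $m_\Gamma$ denotes
the least common multiple of the orders of its finite subgroups.

\medskip
The {\it sections} of a sequence $(a_n)_{n\ge0}$ are the sequences
$(a_{Qn+r})_{n\ge0}$, where $Q$ is a power of $p$ and $0\le r<Q$. A sequence
with values in a finite set is {\it $p$-automatic} if it has only finitely many
distinct sections. Equivalently, a finite automaton computes $a_n$ from the
digits of $n$ in base $p$. Ultimately periodic sequences are $p$-automatic, and
the class of $p$-automatic sequences is closed under termwise operations and
under passage to arithmetic subsequences; see \cite{AS}. We shall use the
following facts.

\begin{enumerate}
\item[(F1)] (Christol \cite{Ch}) A series in $\F_p[[z]]$ is algebraic over
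$\F_p(z)$ if, and only if, its coefficient sequence is $p$-automatic.
\item[(F2)] (Denef and Lipshitz \cite[Thm.~3.1]{DL}) If a series in $\Z[[z]]$
is algebraic over $\Q(z)$, then its coefficient sequence is $p$-automatic modulo
$p^\alpha$, for every prime power $p^\alpha$.
\item[(F3)] A system $y_i=\gamma_i+zP_i(z,y_1,\dots,y_k)$, $1\le i\le k$, with
constants $\gamma_i$ and polynomials $P_i$ over a commutative ring, has a unique
solution in power series over that ring. Over $\Z$ this solution is algebraic,
because the Jacobian of the system is invertible.
\item[(F4)] Every $U\in1+z\Z[[z]]$ can be written as
$\prod_{d\ge1}(1-z^d)^{-\kappa_d}$ with $\kappa_d\in\Z$. The $n$-th coefficient
of $\theta\log U$ is then $b_n=\sum_{d\mid n}d\kappa_d$. In particular, it
satisfies the Gauss congruence $b_{pn}\equiv b_n\pmod{p^{v_p(n)+1}}$.
\end{enumerate}

\section{Two restrictions on the subgroup numbers of virtually free groups}
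\label{sec:nec}

Throughout this section, $\Gamma\cong\pi_1(\Gamma(-),X)$ is a finitely generated
virtually free group, and $p$ is a prime.

Let $K$ be a finitely generated group with infinite abelianisation. Extending
a theorem of Solomon, Gordon and Rodriguez-Villegas \cite[Cor.~3.3]{GR} proved
that $|G|$ divides $|\Hom(K,G)|$ for every finite group $G$. Hence
$H_K\in1+z\Z[[z]]$, and $s_n(K)$ satisfies the Gauss congruences. We show that,
for a virtually free group, these congruences fail by at most a bounded
amount. This implies (A2).

\begin{theorem}\label{thm:gauss}
If $v_p(n)\ge v_p(m_\Gamma)$, then
\[
s_{pn}(\Gamma)\equiv s_n(\Gamma)\pmod{p^{\,v_p(n)-v_p(m_\Gamma)}}.
\]
\end{theorem}

\begin{proof}
By the above, we may assume that $\Gamma$ has finite abelianisation. Let
$\mathcal T$ and $\mathcal K$ be the sets of finite index subgroups with finite,
respectively infinite, abelianisation. Finite index subgroups of members of
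$\mathcal K$ lie in $\mathcal K$. For $K$ of finite index, put
\[
\langle K\rangle=\frac{z^{(\Gamma:K)}}{(\Gamma:K)},\qquad
\ell_K=\sum_{K'\le K}\langle K'\rangle
=\frac{\log H_K\big(z^{(\Gamma:K)}\big)}{(\Gamma:K)}.
\]
Let $\mu$ be the M\"obius function of the lattice of finite index subgroups.
Then $\langle M\rangle=\sum_{K\le M}\mu(K,M)\ell_K$, and
$\sum_{M\ge K}\mu(K,M)=0$ for $K\ne\Gamma$. Therefore
\[
\sum_{M\in\mathcal K}\langle M\rangle
=\sum_{K\in\mathcal K}\ell_K\sum_{K\le M\in\mathcal K}\mu(K,M)
=-\sum_{K\in\mathcal K}\ell_K\sum_{K\le M\in\mathcal T}\mu(K,M).
\]
We add $\sum_{M\in\mathcal T}\langle M\rangle$ and collect conjugate terms. The
result is
\begin{equation}\label{eq:moeb}
\log H_\Gamma=\sum_{M}\frac1{(N_\Gamma(M):M)}\bigg(z^{(\Gamma:M)}
-\sum_{K}\frac{\mu(K,M)}{(N_M(K):K)}\log H_K\big(z^{(\Gamma:K)}\big)\bigg).
\end{equation}
Here $M$ runs over $\mathcal T$ up to conjugacy in $\Gamma$, and $K$ runs over
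the members of $\mathcal K$ contained in $M$, up to conjugacy in $M$.

Both denominators can be controlled. For $M\in\mathcal T$, the quotient of the
Bass--Serre tree by $M$ is a finite tree, since $M$ maps onto its fundamental
group. The group $N_\Gamma(M)/M$ acts on this tree without inversions, and so it
fixes a vertex. It is therefore a quotient of a finite subgroup of $\Gamma$, and
its order divides $m_\Gamma$. Next, a theorem of Kratzer and Th\'evenaz
\cite[Thm.~3.1]{KT} (see also \cite[Thm.~4.5]{HIO}) states that, for finite
groups $K\le M$, the index $(N_M(K):K)$ divides $\mu(K,M)$ times the product of
the distinct primes dividing $(M:M'K)$. Applying it modulo the core of $K$, we
see that $p\,\mu(K,M)/(N_M(K):K)$ is $p$-integral.

Put $e=v_p(m_\Gamma)$. By \eqref{eq:moeb}, the series $p^{e+1}\log H_\Gamma$ is
the sum of an element of $p\Z_p[[z]]$ and of a $z$-adically convergent
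$\Z_p$-linear combination of logarithms of series in $1+z\Z[[z]]$. Applying
$\theta$ and using (F4), we obtain
$p^{e+1}(s_{pn}(\Gamma)-s_n(\Gamma))\equiv0\pmod{p^{v_p(n)+1}}$.
\end{proof}

For (A1) we use formal Gaussian integration, a standard device in graphical
enumeration (cf.\ \cite{BIZ}). We combine it with the fact, familiar from the
theory of $p$-curvature, that $p^\alpha$-th powers have derivative zero
modulo~$p^\alpha$.

\begin{theorem}\label{thm:aut}
For every $\alpha\ge1$, the sequence $(s_n(\Gamma))$ is $p$-automatic
modulo~$p^\alpha$.
\end{theorem}

\begin{proof}
Let $I$ be the set of pairs $i=(e,\omega)$, where $e$ is a directed edge of $X$
and $\omega$ is an isomorphism class of transitive $\Gamma(e)$-sets. Put
$\bar\imath=(\bar e,\omega)$ and $w_i=|\Aut\omega|$, and introduce a variable
$x_i$. For a vertex $v$ and a finite $\Gamma(v)$-set $\Omega$, let $x^\Omega$ be
the monomial in which $x_{(e,\omega)}$, for $o(e)=v$, has as exponent the number
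of $\Gamma(e)$-orbits of type $\omega$ in $\Omega$. Set
\[
\Psi_v=\sum_{\Omega\text{ transitive}}\frac{z^{|\Omega|}x^\Omega}{|\Aut\Omega|},
\qquad \Psi=\sum_v\Psi_v .
\]
Then $\exp\Psi_v$ is the same sum taken over all finite $\Gamma(v)$-sets. Define
a linear functional $\Lambda$ by
$\Lambda(x^{\ba})=\prod_{\{i,\bar\imath\}}a_i!\,w_i^{a_i}$ if
$a_i=a_{\bar\imath}$ for all $i$, and $\Lambda(x^\ba)=0$ otherwise.

Up to equivalence, a $\Gamma$-set consists of a $\Gamma(v)$-set $\Omega_v$ for
each vertex, and a $\Gamma(e)$-isomorphism $\Omega_{o(e)}\to\Omega_{t(e)}$ for
each geometric edge. Given the $\Omega_v$, the number of choices for these
isomorphisms is $\Lambda(\prod_vx^{\Omega_v})$. Hence, if $X$ has $k$ vertices
and $v_0$ is one of them,
\[
\Lambda(e^\Psi)=H_\Gamma(z^k),\qquad
\Lambda\big((\theta\Psi_{v_0})e^\Psi\big)=(\theta H_\Gamma)(z^k).
\]
For $f\in\Z[z,x]$ put $E(f)=\Lambda(fe^\Psi)/\Lambda(e^\Psi)$. Then
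$S_\Gamma(z^k)=E(\theta\Psi_{v_0})$, and $\theta\Psi_{v_0}\in\Z[z,x]$.

Write $\partial_i=\partial/\partial x_i$. Checking on monomials, we find
$\Lambda(x_if)=w_i\Lambda(\partial_{\bar\imath}f)$. Therefore
\begin{equation}\label{eq:SD}
E(x_if)=w_iE(\partial_{\bar\imath}f)+E(U_if),\qquad
U_i:=w_i\partial_{\bar\imath}\Psi .
\end{equation}
We have $U_i\in z\Z[z,x]$, because $\Aut\Omega$ acts freely on the set of
embeddings of $\omega$ into a transitive set $\Omega$. We now use induction,
first on the power of $z$ and then on the degree of $f$ in $x$. It shows that
$E$ takes values in $\Z[[z]]$. It also shows that a $\Z[z]$-linear map
$\Z[z,x]\to(\Z/q\Z)[[z]]$ which satisfies \eqref{eq:SD} and vanishes at $1$ is
zero.

Take $q=p^\alpha$. Multiplication by $x_j^q$ commutes with every $\partial_i$
modulo $q$. So the last statement applies to the map
$f\mapsto E(x_j^qf)-E(x_j^q)E(f)$, and we obtain
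\[
E(x_j^qf)\equiv E(x_j^q)E(f)\pmod q .
\]
Thus every $E(x^\ba)$ is congruent to a monomial in the finitely many series
$y_\bb=E(x^\bb)$, $\bb\in\{0,\dots,q\}^I$. By \eqref{eq:SD} and induction on the
degree of $x^\bb$, these series satisfy modulo $q$ a system
$y_\bb=\gamma_\bb+zP_\bb(z,y)$ with integer coefficients. By (F3), they are
congruent to algebraic series in $\Z[[z]]$. The same then holds for
$S_\Gamma(z^k)$, and (F2) completes the proof.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

This section supplies the group theory for Theorem~\ref{thm:kit}.
Lemma~\ref{lem:fpr} is an estimate for fixed point ratios. It is used in
Lemma~\ref{lem:C} to find regular orbits in all unwanted actions.
Lemma~\ref{lem:twist} then shows that such actions can be ignored.

Let $X_1,\dots,X_s$ be finite sets, and let $D_1,\dots,D_s$ be finite cyclic
groups, written additively. Let $M_j$ be the group of maps $f:X_j\to D_j$ with
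$\sum_xf(x)=0$, and put
\begin{equation}\label{eq:A}
M=\prod_jM_j,\qquad \bar A=\prod_j\Alt(X_j),\qquad A=M\rtimes\bar A .
\end{equation}
For $D'\le D_j$, the group $A$ acts transitively on $X_j\times D_j/D'$ through
its $j$-th factor. Here $\Alt(X_j)$ acts on the first coordinate, and $f\in M_j$
sends $(x,d)$ to $(x,d+f(x))$. We call these $A$-sets, together with the
one-point set, {\it standard}. The proportion of points of a set $Y$ which are
fixed by an element $c$ is denoted by $\fpr(c,Y)$.

\begin{lemma}\label{lem:fpr}
There are absolute constants $\nu_0$ and $\kappa$ with the following property.
Suppose that $|X_j|\ge\nu\ge\nu_0$ for all $j$. Let $c\in\bar A$ have prime
order, with $\fpr(c,X_j)\le\phi\le\frac1{10}$ for all $j$. Then every
non-standard transitive $A$-set $Y$ satisfies
\[
|Y|\ge\nu^2/3\quad\text{and}\quad\fpr(c,Y)\le\kappa(\phi^2+1/\nu).
\]
\end{lemma}

\begin{proof}
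All implied constants are absolute, and $\nu$ is assumed to be large. We begin
with three estimates on a single set $X_j$, of size $n$ say. Let $\ell$ be the
order of $c$, and suppose that $c$ has $f$ fixed points and $t$ further cycles on
$X_j$. Then $f\le\phi n$ and $f+t\le0.55n$.

\smallskip
(a) {\it The conjugacy class of $c$ in $\Alt(X_j)$ has at least $8^n$ elements.}
Indeed, the centraliser has order at most
$f!\,t!\,\ell^t\le2^n\lfloor0.55n\rfloor!$.

\smallskip
(b) {\it For $2\le b\le n/2$, a random $b$-subset is $c$-invariant with
probability $O(\phi^2+1/n)$.} Choose first a set $Z_0$ of $b-2$ points, and then
a pair among the remaining points, of which there are at least $n/2$. Let $Z_1$
be the least invariant set containing $Z_0$. For the result to be invariant,
the pair must be the union of $Z_1\setminus Z_0$ and an invariant set of size
$2-|Z_1\setminus Z_0|$. This leaves at most $f^2+n$ possibilities.

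\smallskip
(c) {\it Let $b,d\ge2$ and $bd\in\{n-1,n\}$. A random family of $d$ disjoint
$b$-subsets is $c$-invariant with probability $O(\phi^2+1/n)$.} Let $Z$ be a
random member of the family. If the family is invariant, then either $cZ=Z$,
which is covered by (b), or $cZ$ is another member. For $d\ge3$, the second event
has probability at most $d/\binom{n-b}{b}\le d/\binom{n-b}2=O(1/n)$, given $Z$.
For $d=2$ we have $b=\lfloor n/2\rfloor$. We can fix at least $n/4$ disjoint
pairs of the form $\{x,cx\}$, and the second event implies that $Z$ contains none
of them. This has probability at most $(n+1)(3/4)^{n/4}$.

\smallskip
Now write $Y=A/V$. Let $\bar V$ be the image of $V$ in $\bar A$, and let $V_j$ be
its image in $\Alt(X_j)$. Recall that $\fpr(c,A/V)$ is the probability that a
random conjugate of $c$ lies in $V$. It suffices to prove the two inequalities
for some $A$-set onto which $Y$ maps.

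\smallskip
{\it Case 1: some $V_j$ is neither $\Alt(X_j)$ nor the stabiliser of a point.}
If $V_j$ has an invariant set of size $b$ with $2\le b\le n/2$, then $Y$ maps
onto the set of $b$-subsets, and (b) applies. Otherwise $V_j$ has an orbit $O$
with $|O|\ge n-1$. If $V_j$ is imprimitive on $O$, then $Y$ maps onto the set of
all families of a shape considered in (c). There are at least
$2^{(b-1)(d-1)}\ge2^{(n-1)/4}$ of these, and (c) applies. If $V_j$ is primitive
on $O$, then it does not contain $\Alt(O)$, and so $|V_j|<4^n$ by the theorem of
Praeger and Saxl \cite{PS}. By (a), both inequalities hold for $\Alt(X_j)/V_j$.

\smallskip
In the remaining cases, all the $V_j$ are non-Abelian simple groups.

\smallskip
{\it Case 2: $\bar V$ is neither $\bar A$ nor the stabiliser $\bar A_x$ of a
point $x$ of some $X_j$.} If $\bar V=\prod_jV_j$, then two of the factors are
point stabilisers. So $Y$ maps onto some $X_i\times X_j$ with $i\ne j$, where the
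fixed point ratio is at most $\phi^2$. Otherwise, $\bar V$ is a proper subdirect
product of non-Abelian simple groups. Its image in some $V_i\times V_j$ is then
the graph $G$ of an isomorphism. The set $(\Alt(X_i)\times\Alt(X_j))/G$ has at
least $|\Alt(X_j)|$ points. By (a), a random conjugate of $c$ maps into $G$ with
probability at most $8^{-\nu}$.

\smallskip
{\it Case 3: $\bar V=\bar A$ or $\bar V=\bar A_x$.} Consider the
$\bar V$-module $W=M/(M\cap V)$. Suppose first that all its composition factors
are trivial. Then the image of the perfect group $\bar V$ in $\Aut W$ is soluble,
hence trivial, and so $V\supseteq[M,\bar V]$. If $\bar V=\bar A$, then
$[M,\bar V]=M$, and $V=A$. If $\bar V=\bar A_x$ with $x\in X_j$, then
$[M,\bar V]$ consists of the elements of $M$ which vanish at $x$, and
$M\bar V/[M,\bar V]=D_j\times\bar V$. The image of $V$ in this group projects
onto the perfect group $\bar V$, so it has the form $D'\times\bar V$. Thus
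$Y\cong X_j\times D_j/D'$. In both cases $Y$ is standard, contrary to assumption.

So $W$ has a non-trivial composition factor $W'$. This is a composition factor
of a permutation module $\F_\rho^{\,O}$, where $\rho$ is a prime, $O$ is some
$X_j$ with at most one point removed, and $\bar V$ acts as $\Alt(O)$. Such a
module has just one non-trivial composition factor, of dimension at least
$|O|-2$; see \cite[Lemma~5.3.4]{KL}. Hence $|Y|\ge|W'|\ge2^{n-3}$, where
$n=|X_j|$.

The fibres of $Y\to A/MV$ are copies of $W$. If $c$ preserves a fibre, then it
acts there as an affine map, whose linear part $\bar c\in\bar V$ is conjugate to
$c$ in $\bar A$. It therefore fixes a proportion of at most $1/|(\bar c-1)W|$ of
the fibre. On $\F_\rho^{\,O}$, the map $\bar c-1$ has rank $n-f-t\ge0.45n$. Hence
$|(\bar c-1)W|\ge|(\bar c-1)W'|\ge2^{0.45n-2}$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:C}
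Given positive integers $m$ and $k$, there exist a non-Abelian finite simple
group $C$ of order divisible by $m$, an integer $N\ge|C|$, and pairwise
non-isomorphic transitive $C$-sets
\begin{equation}\label{eq:omega}
\omega_0,\ \omega_1^+,\ \omega_1^-,\ \dots,\ \omega_k^+,\ \omega_k^-
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] None of the sets \eqref{eq:omega} is trivial or regular, and none has a
non-trivial automorphism.
\item[(ii)] Let $X_1,\dots,X_s$, $s\ge1$, be non-empty disjoint unions of copies
of the sets \eqref{eq:omega} and of fewer than $|\omega_0|$ fixed points, where
$|X_j|\ge N$ if $X_j$ has a fixed point. Embed $C$ diagonally in the subgroup
$\bar A$ of \eqref{eq:A}, the $D_j$ being arbitrary. Then no standard $A$-set
contains a regular $C$-orbit, and every other transitive $A$-set contains at
least two.
\end{enumerate}
\end{lemma}

\begin{proof}
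Let $C=\SL_2(q)$ with $q=2^r$. We take $r$ large, and divisible both by
$(2k+1)!$ and by the order of $2$ modulo the odd part of $m$. Then $m$ divides
$|C|=q(q^2-1)$. Put $N=q^5$. For \eqref{eq:omega} we take the coset spaces of the
subgroups $U_d=\SL_2(2^d)$, $1\le d\le2k+1$.

The fixed points of the involutions of $U_d$ on the projective line over $\F_q$
form the projective line over $\F_{2^d}$. So the normaliser of $U_d$ preserves
this subline. Both $U_d$ and $C$ are sharply $3$-transitive on their respective
lines, and hence $U_d$ is self-normalising. This proves (i).

Being simple and non-Abelian, $C$ acts on each $X_j$ faithfully and by even
permutations. As a $C$-set, $X_j\times D_j/D'$ is a union of copies of $X_j$, so
it has no regular orbit.

Let $u=|U_{2k+1}|$, a number which does not depend on $q$. The centraliser of an
element $c\ne1$ has order at most $q+1$. Hence $c$ fixes at most $q+1$ points of
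each $C/U_d$, while $|C/U_d|\ge|C|/u$. For large $q$ it follows that
\[
|X_j|\ge q^{5/2}\quad\text{and}\quad
\fpr(c,X_j)\le\frac{u}{q(q-1)}+\frac1{q^2}\le q^{-3/2}.
\]
Let $Y$ be transitive and non-standard. By Lemma~\ref{lem:fpr}, we have
$|Y|\ge q^5/3>2|C|$, and each subgroup of prime order in $C$ fixes a proportion
$O(q^{-5/2})$ of $Y$. The group $C$ has $q^2-1$ involutions, and each element of
odd order lies in one of $q^2$ cyclic subgroups of order $q\pm1$. So there are
$O(rq^2)$ subgroups of prime order. For large $q$, therefore, at least half of the
points of $Y$ have trivial stabiliser in $C$. These points fill at least two
regular orbits.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\Gamma=A*_CB$ be an amalgam of finite groups. Suppose that no transitive
$A$-set and no transitive $B$-set has exactly one regular $C$-orbit. Then, for
every $n$, the number of subgroups $K$ of index $n$ for which $\Gamma/K$ has a
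regular $C$-orbit is divisible by $|C|$.
\end{lemma}

\begin{proof}
These subgroups correspond to the isomorphism classes of pointed transitive
$\Gamma$-sets $(\Omega,o)$ of size $n$ with a regular $C$-orbit. Attach to
$\Omega$ the connected bipartite graph whose vertices are the $A$-orbits and the
$B$-orbits, and whose edges are the $C$-orbits. By hypothesis, the regular edges
form a non-empty subgraph without vertices of degree one. This subgraph
contains a cycle.

Fix orderings of $A$ and $B$, and explore the graph as follows. We build a list of
vertices, each with a base point, starting with the $A$-orbit of $o$ and the
base point $o$. The listed vertices are processed in turn. To process an
$A$-orbit with base point $y$, inspect the points $ay$, $a\in A$, in order. If
the $B$-orbit of $ay$ has not yet been listed, append it with base point $ay$,
and mark the edge $Cay$. The $B$-orbits are processed in the same way. The marked
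edges form a spanning tree, so some regular edge is never marked. Let $\epsilon$
be the first such edge to be inspected.

Each of the $|C|$ automorphisms $\sigma$ of the $C$-set $\epsilon$ extends by the
identity to a $C$-automorphism of $\Omega$. Define the {\it twist\/}
$\Omega_\sigma$ by keeping the action of $A$, and letting $b\in B$ act as
$\sigma b\sigma^{-1}$. This is a $\Gamma$-set with the same graph. The base point
$y$ of a $B$-orbit lies in a marked edge, hence outside $\epsilon$. So the twist
changes $by$ only if $by\in\epsilon$, and then it remains in $\epsilon$.
Consequently, the exploration of $(\Omega_\sigma,o)$ produces the same list, the
same base points, and the same edge~$\epsilon$. Being a twist is therefore an
equivalence relation on our isomorphism classes.

An isomorphism $(\Omega_\sigma,o)\to(\Omega_\tau,o)$ respects the exploration, so
it fixes all base points. It commutes with $A$, and hence it is the identity. Then
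$\tau^{-1}\sigma$ commutes with $B$ and fixes a point in each $B$-orbit, so that
$\sigma=\tau$. Thus every equivalence class has exactly $|C|$ members.
\end{proof}

\section{A generating function approach}
\label{sec:GF}

A {\it kit\/} with $k$ colours is a finite list of {\it tiles}, repetitions being
allowed. Each tile carries a monomial $z^nx^\ba=z^nx_1^{a_1}\cdots x_k^{a_k}$
with $n\ge1$. It is either a {\it branch} of some colour $i\in\{1,\dots,k\}$, or
a {\it root\/} of some order $d\ge1$. The kit is {\it $L$-heavy} if all its
monomials satisfy $n\ge L(|\ba|+1)$, where $|\ba|=a_1+\dots+a_k$.

Let $\varphi_i(z,x)$ be the sum of the monomials of the branches of colour $i$.
By (F3), the system $\xi_i=\varphi_i(z,\xi)$ has a unique solution
$\xi\in(z\Z[[z]])^k$. Let $J$ be the matrix $(\partial\varphi_i/\partial x_j)$,
evaluated at $x=\xi$. The {\it series of the kit\/} is
\begin{equation}\label{eq:R}
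R(z)=-\theta\log\det(1-J)
+\sum_{\text{roots}}\ \sum_{\delta\mid d}\frac1\delta\,
\theta\big((z^n\xi^\ba)^\delta\big),
\end{equation}
where $z^nx^\ba$ and $d$ are the monomial and the order of the root. This is an
algebraic series with integer coefficients. If we unite several kits, keeping
their colours distinct, then their series are added.

\begin{theorem}\label{thm:kit}
Given $m$ and $k$, let $C$ and $N$ be as in Lemma~{\rm\ref{lem:C}}. There is a
finite group $B\ge C$ with the following property. For every $N$-heavy kit with
at most $k$ colours, there is a finite group $A\ge C$ such that $\Gamma=A*_CB$
satisfies
\[
S_\Gamma(z)\equiv z+R(z)\pmod m .
\]
\end{theorem}

\begin{proof}
Let
\[
B=\Alt(\omega_0)\times\prod_{i=1}^k\Alt(\omega_i^+\sqcup\omega_i^-),
\]
with $C$ embedded diagonally. This is a group of the form \eqref{eq:A}, with
all $D_j$ trivial. We call a $C$-orbit of type $\omega_i^+$ a {\it socket}, and
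one of type $\omega_i^-$ a {\it plug}, of colour~$i$.

We may assume that the kit is not empty, since adding $m$ roots of order $1$ with
monomial $z^N$ does not change $R$ modulo $m$. Suppose that the $j$-th tile has
monomial $z^nx^\ba$. Form a $C$-set $X_j$ with exactly $n$ points as follows. Take
$a_i$ sockets of colour $i$ for each $i$. If the tile is a branch, add one plug
of its colour. So far at most $(|\ba|+1)|C|\le n$ points have been used. Fill up
with copies of $\omega_0$ and fewer than $|\omega_0|$ fixed points. Let $D_j$ be
cyclic of order $d$ if the tile is a root of order $d$, and trivial otherwise.
Define $A$ by \eqref{eq:A}.

Lemma~\ref{lem:C} applies to both $A$ and $B$, and $m$ divides $|C|$. By
Lemma~\ref{lem:twist}, we therefore have
\begin{equation}\label{eq:good}
S_\Gamma(z)\equiv\theta\sum_\Omega\frac{z^{|\Omega|}}{|\Aut\Omega|}\pmod m,
\end{equation}
where $\Omega$ runs over the finite transitive $\Gamma$-sets all of whose
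$A$-orbits and $B$-orbits are standard.

The only standard $B$-set with a $C$-fixed point is the one-point set. So, if
some $A$-orbit of $\Omega$ is a point, then $\Omega$ is a point, which
contributes $z$. Otherwise, $\Omega$ is a union of $A$-sets $X_j\times D_j/D'$.
These $A$-sets are pairwise non-isomorphic, and their automorphism groups are the
$D_j/D'$. Each $C$-fixed point and each copy of $\omega_0$ must be a $B$-orbit by
itself. Every other $B$-orbit consists of a plug and a socket of the same colour.
By Lemma~\ref{lem:C}(i), the standard $B$-sets have no non-trivial
$C$-automorphisms. Hence giving the action of $B$ is the same as giving a
colour-preserving bijection between the plugs and the sockets.

Draw an arrow from each $A$-orbit with a plug to the $A$-orbit containing the
matching socket. Branches have out-degree $1$, and roots have out-degree~$0$. A
connected directed graph of this kind is either a tree directed towards a single
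root, or a single directed cycle of branches with trees attached. A tree of
branches with one unmatched plug has no non-trivial automorphisms. By
decomposing at the branch which carries this plug, we see that $\xi_i$ is the
generating function of such trees with a plug of colour $i$.

Consider a root with monomial $z^nx^\ba$, and its $A$-set $X_j\times D_j/D'$ with
$|D_j/D'|=\delta$. This set has $\delta n$ points, $\delta a_i$ sockets of colour
$i$, and $\delta$ automorphisms. So the trees with this root contribute
$(z^n\xi^\ba)^\delta/\delta$ to the sum in \eqref{eq:good}. The entry $J_{ij}$
counts branches of colour $i$ with one free socket of colour $j$ and with trees in
all other sockets. So the graphs with a cycle of length $l$ contribute
$\tr(J^l)/l$, as in Gessel's proof \cite{Ge} of the multivariate Lagrange
inversion formula. Since $\sum_{l\ge1}\tr(J^l)/l=-\log\det(1-J)$, the theorem
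follows.
\end{proof}

It remains to produce admissible sequences from heavy kits. The constant $N$
depends on the number of colours, so this number must be bounded independently
of the sequence. The next lemma, a variant of an argument of Furstenberg
\cite{Fu}, makes that possible.

\begin{lemma}\label{lem:two}
Let $f_1,\dots,f_s\in\F_p[[z]]$ be algebraic. Then there are
$\zeta_1,\zeta_2\in z\F_p[[z]]$ and polynomials $P_1,P_2$ over $\F_p$ such that
$\zeta_i=zP_i(z,\zeta_1,\zeta_2)$ for $i=1,2$, and such that all the $f_j$ lie
in $\F_p[z,\zeta_1,\zeta_2]$.
\end{lemma}

\begin{proof}
The extension $\F_p((z))/\F_p(z)$ is separable. Hence
$\F_p(z,f_1,\dots,f_s)$ has a primitive element $y\in\F_p[[z]]$, and there is
a polynomial $F$ with $F(z,y)=0$ and $F_y(z,y)\ne0$. Let $v$ be the order of
$F_y(z,y)$ at $z=0$. Write $f_j=G_j(z,y)/(z^wD(z))$, with polynomials $G_j$
and $D$, where $D(0)=1$. Choose $t>\max(v,w)$, and write $y=y_0+z^t\zeta_1$ with
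$y_0\in\F_p[z]$ and $\zeta_1\in z\F_p[[z]]$. Taylor expansion gives
\[
0=F(z,y_0)+z^tF_y(z,y_0)\zeta_1+z^{2t}\zeta_1^2F_2(z,\zeta_1)
\]
for some polynomial $F_2$. Here $F_y(z,y_0)$ has order $v$, and so $F(z,y_0)$ is
divisible by $z^{t+v+1}$. Dividing by $z^{t+v}$, we obtain an equation
$\zeta_1=zP_1(z,\zeta_1)$.

Next, $G_j(z,y)-G_j(z,y_0)$ lies in $z^t\F_p[z,\zeta_1]$. So the polynomial
$G_j(z,y_0)$ is divisible by $z^w$, and $Df_j\in\F_p[z,\zeta_1]$. It remains to
put $\zeta_2=D^{-1}-1$, which satisfies $\zeta_2=(1-D)(1+\zeta_2)$.
\end{proof}

We call $(a_n)_{n\ge1}$ {\it $(p^\alpha,L)$-admissible} if it is admissible
modulo $p^\alpha$, and if $a_n\equiv0\pmod{p^\alpha}$ whenever $n_{p'}<L$.

\begin{proposition}\label{prop:modp}
Let $L\ge1$, and let $f=\sum a_nz^n$ be $(p,3L)$-admissible. Then there is an
$L$-heavy kit with three colours, whose roots have $p$-power order, and whose
series satisfies $R\equiv f\pmod p$.
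\end{proposition}

\begin{proof}
We compute over $\F_p$. Let $\beta$ be as in (A2), and put
\[
b=\sum_{n\ge1}a_{p^\beta n}z^n,\qquad
g_j=\sum_{p\nmid n}\frac{a_{p^jn}-a_{p^{j+1}n}}{n}\,z^n\quad(0\le j<\beta).
\]
By (F1), these series are algebraic, and they are all $O(z^{3L})$. Comparing
the coefficients of $z^{p^in}$ for $p\nmid n$, we find that
\begin{equation}\label{eq:dec}
f=b+\sum_{j=0}^{\beta-1}\sum_{i=0}^j(\theta g_j)^{p^i}.
\end{equation}
The series $b$ will come from cycles, and the double sum from trees.

\smallskip
{\it Step 1: $b=-\theta\log(1-h)$ for an algebraic series $h=O(z^{3L})$.} This
is a case of Cartier's criterion for logarithmic differentials, and we use the
projector from \cite[\S5]{Katz} to prove it. The coefficients of $b$ satisfy
$b_{pn}=b_n$. Choose integers $\kappa_d$, for $p\nmid d$, such that
$\sum_{d\mid n}d\kappa_d=b_n$ in $\F_p$ whenever $p\nmid n$. By (F4), the series
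$U=\prod_{p\nmid d}(1-z^d)^{-\kappa_d}$ satisfies $\theta U=bU$. So the operator
$\nabla=\theta-b$ equals $U\theta U^{-1}$, and $\theta^p=\theta$ implies
$\nabla^p=\nabla$. Hence $u=1-\nabla^{p-1}(1)$ satisfies $\nabla u=0$. The series
$u$ is a polynomial in $b,\theta b,\theta^2b,\dots$, so it is algebraic, and
$u=1+O(z^{3L})$. We take $h=1-1/u$.

\smallskip
{\it Step 2: heavy polynomials.} The series $h,g_0,\dots,g_{\beta-1}$ have
only finitely many sections, all of which are algebraic. Apply
Lemma~\ref{lem:two} to these sections. Let $s\ge3L$ be a power of $p$, and put
$Q=ps$. For $i=1,2$, set
\[
\xi_i=z^{-s}\zeta_i^Q,\qquad
\varphi_i(z,x_1,x_2)=z^{Q-s}P_i(z^Q,z^sx_1,z^sx_2).
\]
Then $\xi_i\in z^s\F_p[[z]]$ and $\xi_i=\varphi_i(z,\xi_1,\xi_2)$. Every monomial
$z^nx^\ba$ of $\varphi_i$ satisfies $p\mid n$ and $n\ge s(|\ba|+1)$.

Let $g$ be one of $h,g_0,\dots,g_{\beta-1}$. Then
$g=\sum_{r<Q}z^r(g^{[r]})^Q$, where the $g^{[r]}$ are sections of $g$. Write
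$g^{[r]}=G_r(z,\zeta_1,\zeta_2)$ with polynomials $G_r$. Then
\[
g=\tilde g(z,\xi_1,\xi_2),\qquad\text{where}\quad
\tilde g=\sum_{r<Q}z^rG_r(z^Q,z^sx_1,z^sx_2).
\]
The monomials of $\tilde g$ satisfy $n\ge s|\ba|$. Moreover,
$\tilde g(z,0,0)=g+O(z^s)=O(z^{3L})$. So all the monomials of $\tilde g$ satisfy
\[
n\ge3L\max(1,|\ba|)\ge L(|\ba|+2).
\]

\smallskip
{\it Step 3: the kit.} We read coefficients as multiplicities in
$\{0,\dots,p-1\}$. The branches of colours $1$, $2$, $3$ are the monomials of
$\varphi_1$, $\varphi_2$, and $\varphi_3=x_3\tilde h$, respectively. The roots of
order $p^j$ are the monomials of $\tilde g_j$. By Step~2, this kit is $L$-heavy.

The solution of its system reduces modulo $p$ to $(\xi_1,\xi_2,0)$. The matrix $J$
is block triangular. Its $2\times2$ block for the first two colours has entries in
$\F_p[[z^p]]$, and its last diagonal entry is $h$. Therefore
$-\theta\log\det(1-J)=-\theta\log(1-h)=b$.

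Let $\Xi=z^n\xi^\ba$ belong to a root of order $p^j$. Since
$\xi_1,\xi_2\in\F_p[[z^p]]$, we have $\theta\Xi=n\Xi$. The contribution of this
root to \eqref{eq:R} thus reduces to
\[
\sum_{i=0}^j\Xi^{p^i-1}\theta\Xi=\sum_{i=0}^jn\,\Xi^{p^i}
=\sum_{i=0}^j(\theta\Xi)^{p^i}.
\]
The last expression is additive in $\Xi$. So the roots of order $p^j$ together
contribute $\sum_{i\le j}(\theta g_j)^{p^i}$, and \eqref{eq:dec} shows that $R$
reduces to $f$.
\end{proof}

The next lemma allows us to lift from $p$ to higher powers of $p$.

\begin{lemma}\label{lem:lift}
The series of an $L$-heavy kit whose roots have $p$-power order is
$(p^\alpha,L/p^\alpha)$-admissible, for every $\alpha\ge1$.
\end{lemma}

\begin{proof}
Property (A1) follows from (F2). We check the other two conditions for each term
of \eqref{eq:R}.

We have $\det(1-J)=1+O(z^L)$. By (F4), the first term satisfies (A2), and its
$n$-th coefficient has the form $\sum d\kappa_d$, summed over the divisors
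$d\ge L$ of $n$. If $n_{p'}<L/p^\alpha$, then each such divisor is a multiple of
$p^\alpha$.

The other terms have the form $\theta(\Xi^\delta)/\delta$, where $\delta$ is a
power of $p$ and $\Xi\in z^L\Z[[z]]$. The $n$-th coefficient of such a term is an
integer multiple of $n/\delta$, which gives (A2). It vanishes unless
$n/\delta\ge L$. If $n/\delta\ge L$ and $n_{p'}<L/p^\alpha$, then
$v_p(n/\delta)>\alpha$, and the coefficient is again a multiple of $p^\alpha$.
\end{proof}

\section{The main results}
\label{sec:main}

We can now prove the realisation theorem announced in the introduction. We then
derive the classification, and illustrate it by examples.

\begin{theorem}\label{thm:main}
For every integer $m\ge2$ there are an integer $L$ and finite groups $C\le B$
with the following property. If $(a_n)_{n\ge1}$ is admissible modulo $m$, then
there is a finite group $A\ge C$ such that, for all $p^\alpha\,\|\,m$ and all
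$n\ge2$,
\[
s_n(A*_CB)\equiv
\begin{cases}a_n,&\text{if }n_{p'}\ge L,\\ 0,&\text{if }n_{p'}<L,\end{cases}
\pmod{p^\alpha}.
\]
\end{theorem}

\begin{proof}
Take $N$, $C$, and $B$ from Theorem~\ref{thm:kit} with $k=3m^2$. Put
$L_i=(3m)^{m-i}N$ for $0\le i\le m$, and $L=L_0$.

Fix $p^\alpha\,\|\,m$, and let $f_0=\sum_{n_{p'}\ge L}a_nz^n$. The set of all $n$
with $n_{p'}<L$ is $p$-automatic, and it contains $pn$ exactly when it contains
$n$. Hence $f_0$ is $(p^\alpha,L_0)$-admissible.

Suppose that $0\le i<\alpha$, and that $f_i$ is $(p^{\alpha-i},L_i)$-admissible.
Proposition~\ref{prop:modp} provides an $(L_i/3)$-heavy kit $\mathcal C_{p,i}$
with three colours, whose series satisfies $R_{p,i}\equiv f_i\pmod p$. This kit is
$N$-heavy. By Lemma~\ref{lem:lift}, the series $R_{p,i}$ is
$(p^{\alpha-i},L_{i+1})$-admissible. So $f_{i+1}=(f_i-R_{p,i})/p$ is
$(p^{\alpha-i-1},L_{i+1})$-admissible, and we may continue. After $\alpha$ steps
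we arrive at
\[
f_0\equiv\sum_{i=0}^{\alpha-1}p^iR_{p,i}\pmod{p^\alpha}.
\]

Choose $\lambda_{p,i}\in\{0,\dots,m-1\}$ congruent to $p^i$ modulo $p^\alpha$ and
to $0$ modulo $m/p^\alpha$. Unite $\lambda_{p,i}$ copies of $\mathcal C_{p,i}$,
for all $p$ and $i$, keeping the colours distinct. There are at most $m$ pairs
$(p,i)$, so the resulting $N$-heavy kit has at most $3m^2$ colours. For each
$p^\alpha\,\|\,m$, its series is congruent modulo $p^\alpha$ to the corresponding
$f_0$. Theorem~\ref{thm:kit} now supplies the group~$A$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $m\ge2$, and let $L$ be as in Theorem~{\rm\ref{thm:main}}. For a sequence of
integers $(a_n)_{n\ge1}$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some finitely generated virtually free group $\Gamma$ satisfies
\eqref{eq:intro}.
\item[(ii)] Some amalgam $\Gamma$ of two finite groups satisfies
\eqref{eq:intro}.
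\item[(iii)] For each $p^\alpha\,\|\,m$, the series $\sum_{n_{p'}\ge L}a_nz^n$ is
admissible modulo $p^\alpha$.
\end{enumerate}
Moreover, let $\mathcal A_m$ be the additive group of admissible sequences
modulo $m$, where sequences which agree for large $n$ are identified. Then the
classes of the sequences $(s_n(\Gamma))$, for $\Gamma$ finitely generated and
virtually free, form a subset of $\mathcal A_m$ which contains a subgroup of
finite index.
\end{corollary}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorems~\ref{thm:gauss} and
\ref{thm:aut}. If (iii) holds, we combine the series for the different primes by
the Chinese remainder theorem, and Theorem~\ref{thm:main} gives (ii).

Let $p^\alpha\,\|\,m$, and let $d<L$ be prime to $p$. By (A2), the residue of
$a_{dp^j}$ modulo $p^\alpha$ is constant for large $j$. These constants define a
homomorphism from $\mathcal A_m$ to a finite group. By Theorem~\ref{thm:main},
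every class in its kernel contains a sequence of subgroup numbers.
\end{proof}

\begin{remark}\label{rem:exc}
The condition $n_{p'}\ge L$ cannot be replaced by $n\ge L$. The conjugacy classes
of subgroups of index $p^j$ have $p$-power size. So $s_{p^j}(\Gamma)$ is congruent
modulo $p$ to the number of normal subgroups of index $p^j$. If there are any,
they can be counted in a finite $p$-quotient of $\Gamma$, and their number is
$1$ modulo~$p$. Thus $s_{p^j}(\Gamma)\equiv0$ or $1\pmod p$ for all $j$. For odd
$p$, the constant sequence $2$ is admissible and violates this condition.
\end{remark}

\begin{example}\label{ex:1}
Let $m=2$, and let $a_n$ be the sum of the binary digits of $n$. Modulo~$2$ this
is the Thue--Morse sequence, which is $2$-automatic and satisfies $a_{2n}=a_n$.
Hence there is a virtually free group $\Gamma$ such that, for all $n$ with
sufficiently large odd part, $s_n(\Gamma)$ is odd precisely when $n$ has an odd
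number of binary digits equal to~$1$. Taking $m=6$, we may require in addition
that $s_n(\Gamma)$ follows an arbitrary $3$-automatic sequence modulo~$3$, for
all large $n$ prime to $3$.
\end{example}

\begin{example}\label{ex:2}
Let $m=p^{\alpha+1}$. Put $a_n=p^\alpha$ if $n=p^j+1$ for some $j\ge1$, and
$a_n=0$ otherwise. The group given by Theorem~\ref{thm:main} has
$s_n(\Gamma)\equiv0\pmod{p^\alpha}$ for all $n\ge2$. However, its subgroup
numbers are not ultimately periodic modulo $p^{\alpha+1}$. For free subgroup
numbers, ultimate periodicity does not depend on the exponent \cite{KMPeriod}.
\end{example}

\begin{example}\label{ex:3}
Let $m=p$, and let $g\in\F_p[[z]]$ be any algebraic series. Then
$z^{pL+1}g(z)^p$ is $(p,L)$-admissible, since all its exponents are prime to $p$.
So there is a virtually free group with
\[
S_\Gamma(z)\equiv z+z^{pL+1}g(z)^p\pmod p .
\]
By separability, this series generates the field $\F_p(z,g)$ over $\F_p(z)$. The
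basic series \eqref{eq:Phi} of \cite{KM} generates a function field of genus zero,
and so does the series $\sum_jz^{2^j}$ of \cite{KKM} for $p=2$. If $\F_p(z,g)$ has
positive genus, then L\"uroth's theorem shows that $S_\Gamma$ cannot be expressed
modulo $p$ as a rational function of $z$ and any one of these series.
\end{example}

We finish by returning to the classical groups. The periodicity theorems in
\cite{GN,KMDwork} concern free products in which at least two factors have a
quotient of order $p$. The next result shows that this feature is necessary.

\begin{proposition}\label{prop:free}
Let $\Gamma=G_1*\dots*G_k$ be a free product of $k\ge2$ non-trivial finite
groups, other than $C_2*C_2$. If at most one of the $G_i$ has a quotient of order
$p$, then $(s_n(\Gamma))$ is not ultimately periodic modulo $p$. In particular,
for odd $q\ge3$, the subgroup numbers of the Hecke group $C_2*C_q$ are not
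ultimately periodic modulo any integer $m\ge2$.
\end{proposition}

\begin{proof}
Call a group {\it $p$-perfect\/} if it has no quotient of order $p$, and let $t_n$
be the number of $p$-perfect subgroups of index $n$ in $\Gamma$. We count the
pairs $K'\trianglelefteq K$ with $(\Gamma:K)=n$ and $(K:K')=p$. A given $K$ occurs
in no pair if it is $p$-perfect, and in $1$ modulo $p$ pairs otherwise. A given
$K'$ occurs in $1$ modulo $p$ pairs if $p$ divides $(N_\Gamma(K'):K')$. Otherwise
it occurs in none, and the size of its conjugacy class is divisible by $p$. Hence
\[
s_n(\Gamma)-t_n\equiv s_{pn}(\Gamma)\pmod p .
\]
It therefore suffices to show that $T=\sum t_nz^n$ is not rational modulo $p$.

Consider the incidence graph of the points of $\Gamma/K$ and the $G_i$-orbits. By
Kurosh's theorem, $K$ is $p$-perfect if, and only if, this graph is a tree and
the stabilisers of all points in all $G_i$ are $p$-perfect. Let
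$\vartheta_i(x)=\sum_Vx^{(G_i:V)}$, summed over the $p$-perfect subgroups $V$ of
$G_i$. This is a monic polynomial of degree $|G_i|$. Let $R_i$ count the parts of
such trees which hang from the base point through its $G_i$-orbit, the base
point itself being excluded. Put $x_i=z\prod_{j\ne i}R_j$. Then
$R_i=\vartheta_i(x_i)/x_i$ and $T=z\prod_jR_j$, so that
\begin{equation}\label{eq:T}
T=\vartheta_1(x_1)=\dots=\vartheta_k(x_k),\qquad zT^{k-1}=x_1\cdots x_k .
\end{equation}
We may assume that $G_2,\dots,G_k$ are $p$-perfect. Then $R_j(0)=1$ for $j\ge2$,
and so $x_1=z+O(z^2)$. Hence $T=\vartheta_1(x_1)$ is non-zero modulo $p$.

Suppose that $T$ is rational modulo $p$. Since $T(0)=0$, it has a pole at some
place of $\F_p(z)$ other than $z=0$. Extend the valuation $v$ of this place to
the finite extension generated by the $x_i$. By \eqref{eq:T}, we have
$v(x_i)=v(T)/|G_i|$, and
\[
v(z)=v(T)\bigg(\sum_{i=1}^k\frac1{|G_i|}-k+1\bigg).
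\]
Both factors on the right are negative. So $v(z)>0$, and the place is $z=0$, a
contradiction.
\end{proof}

\end{document}
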